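\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Ln}{\mathcal{L}^N}
\newcommand{\wlims}{\stackrel{*}{\rightharpoonup}}

\begin{document}

\begin{center}
{\Large\bf An Elementary Proof of Relaxation in the Space of Functions of Bounded Hessian}

\vspace{.4cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short, self-contained proof of the integral representation in $BH$ for the relaxation of $\int_\Om f(x,\nabla^2u)\,dx$, where $f$ has linear growth. The singular part of the lower bound follows by iterating the quasiconvexity inequality and applying the law of large numbers. No rank-one theorem, automatic convexity theorem, tangent measure, Young measure or extension operator is used. We also show that the formula stated by Hagerty \cite{H18} is false for some non-coercive integrands. We prove it for coercive integrands and for 2-quasiconvex ones. Under exactly the hypotheses on $f$ made in \cite{H18}, we prove the correct formula and determine when the two agree.

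\vspace{.25cm}
\noindent\textit{Mathematics Subject Classification:} 49J45, 49Q20\\
\textit{Keywords: bounded Hessian, quasiconvexity, relaxation, linear growth.}
\end{abstract}

\section{Introduction}

Energies that grow linearly in the second derivatives occur in plasticity \cite{D84} and in image reconstruction \cite{PS12}. Along a minimizing sequence the Hessians may concentrate, and the limit then has to be sought in the space $BH$ of functions whose Hessian is a measure. One wants to know what energy such a limit carries.

Let $\Om\subset\R^N$ be open and bounded, and let $f\ge0$ be continuous with linear growth. For $u\in W^{2,1}(\Om;\R^d)$ set
\[
F[u]:=\int_\Om f(x,\nabla^2u)\,dx,
\]
and for $u\in BH(\Om;\R^d)$ set
\begin{align*}
\cF[u]&:=\inf\Big\{\liminf_{n\to\infty}F[u_n]:\ u_n\to u\text{ in }L^1,\ \sup_n\|u_n\|_{W^{2,1}}<\infty\Big\},\\
\cG[u]&:=\int_\Om\cQ_2f(x,\nabla^2u)\,dx+\int_\Om(\cQ_2f)^\infty\Big(x,\frac{dD^2_su}{d|D^2_su|}\Big)\,d|D^2_su|.
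\end{align*}
Here $D^2_su$ is the singular part of the Hessian, $\cQ_2f$ is the 2-quasiconvex envelope of $f$, and
\[
g^\infty(x,H):=\limsup_{t\to\infty}\frac{g(x,tH)}{t}.
\]
Hagerty \cite[Theorem 4.1]{H18} states that $\cF=\cG$ on Lipschitz domains under the hypotheses (H1) and (H2) recalled below, which do not include coercivity. In that generality the statement is false: in Example \ref{counter}, $\cG$ vanishes identically and $\cF$ does not. Theorem \ref{main} shows that $\cF\ge\cG$ always holds, with equality if $f$ is coercive or 2-quasiconvex. It also computes $\cF$ for every $f$ satisfying (H1) and (H2). The only change needed in the formula is to replace $(\cQ_2f)^\infty$ by
\begin{equation}\label{fstar}
f^\star:=\inf_{\eps>0}\big(\cQ_2(f+\eps|\cdot|)\big)^\infty .
\end{equation}
We need no regularity of $\partial\Om$.

The first order theory is due to Ambrosio and Dal Maso \cite{ADM92} and to Fonseca and M\"uller \cite{FM93}, who treat the singular part by blow-up and Alberti's rank-one theorem \cite{A93}. Higher orders were considered by Amar and De Cicco \cite{AdC94}; see the comments in \cite{H18}. Rindler \cite{R12} replaced Alberti's theorem in $BV$ by a classification of blow-ups, assuming that the recession function exists as a limit. For general differential constraints, Arroyo-Rabasa, De Philippis and Rindler \cite{ADPR} combined the structure theorem of \cite{DPR16} with the automatic convexity theorem of Kirchheim and Kristensen \cite{KK16}. The same two theorems are used at singular points in \cite{KR19} and in \cite{H18}. The upper bound in \cite{H18} further requires an extension operator and a Reshetnyak-type theorem. Other proofs of the rank-one and structure theorems are now available \cite{MV19,AA26,GR26}.

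Our purpose is to show that no information about the structure of $D^2_su$ is needed. We test quasiconvexity with $\eta u_n$, where $\eta$ is a cut-off function. The terms containing derivatives of $\eta$ are not small, and we do not try to make them so. They converge in $L^1$, and up to sign their limit has integral $\int\eta\,dD^2u$, which is the quantity to be detected. The resulting inequality holds at every base point, so it can be iterated, and the law of large numbers then replaces these terms by their mean.

Jensen inequalities for concentrations are known in the language of Young measures. The closest relatives of our argument are the decoupling of concentration from oscillation by Kristensen and Rai\c{t}\u{a} \cite{KR19,KR21}, and the use of quasiconvexity at singular points by Arroyo-Rabasa and Aussedat \cite{AA26}. We have not seen the proof by iteration elsewhere. The other ingredients are classical, and are credited and proved where they appear. We take for granted only basic measure theory and Sobolev space theory, including the theorems of Vitali, Besicovitch and Rellich.

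Section 2 contains the properties of $\cQ_2f$ and the iteration lemma. Section 3 contains the smooth approximation used for the upper bound. In Section 4 we prove Theorem \ref{main} and give the counterexample.

\section{Preliminaries}

Let $X$ be the space of tensors in $\R^{d\times N\times N}$ that are symmetric in the last two indices. Hessians take their values in $X$, so only the restriction of $f$ to $\Om\times X$ matters. The space $BH(\Om;\R^d)$ consists of the $u\in W^{1,1}(\Om;\R^d)$ for which $D^2u$ is a finite measure. For such $u$ we write
\[
D^2u=\nabla^2u\,\Ln+D^2_su,\qquad \sigma:=|D^2_su|,\qquad \nu:=\frac{dD^2_su}{d\sigma}.
\]
We set $Q:=(-\frac12,\frac12)^N$ and $|E|:=\Ln(E)$. The closed $\delta$-neighborhood of a compact set $K$ is $K_\delta$, and $\phi_\eps\ge0$ is a standard mollifier supported in $B(0,\eps)$.

Throughout, $f:\Om\times X\to[0,\infty)$ is continuous and satisfies, for all $x,y\in\Om$ and $H\in X$,
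\begin{itemize}
\item[(H1)] $f(x,H)\le C(1+|H|)$;
\item[(H2)] $|f(x,H)-f(y,H)|\le\omega(|x-y|)(1+|H|)$, with $\omega$ nondecreasing and $\omega(0^+)=0$.
\end{itemize}
Coercivity is assumed only where we say so:
\begin{itemize}
\item[(H3)] $f(x,H)\ge c|H|$ for some $c>0$.
\end{itemize}
The 2-quasiconvex envelope is
\[
\cQ_2f(x,H):=\inf\Big\{\int_Qf(x,H+\nabla^2\psi(y))\,dy:\ \psi\in W^{2,1}_0(Q;\R^d)\Big\},
\]
and $f$ is 2-quasiconvex if $f=\cQ_2f$. By (H1) and dominated convergence, the infimum may be restricted to $\psi\in C_c^\infty(Q;\R^d)$. Thus $\cQ_2f$ is an infimum of continuous functions, hence Borel, and $0\le\cQ_2f\le f$.

The first two lemmas are classical; compare \cite{M65,BCO81,D08}.

\begin{lem}\label{vitali}
For every $v\in W^{2,1}(\Om;\R^d)$ and $\eps>0$ there is $w\in C_c^\infty(\Om;\R^d)$ such that
\[
\|w\|_{W^{1,1}}\le\eps,\qquad F[v+w]\le\int_\Om\cQ_2f(x,\nabla^2v)\,dx+\eps .
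\]
\end{lem}

\begin{proof}
Set $\eps':=\eps/(1+|\Om|)$. Let $x_0$ be a Lebesgue point of both $\nabla^2v$ and $\cQ_2f(\cdot,\nabla^2v)$, and choose $\psi\in C_c^\infty(Q;\R^d)$ with
\[
\int_Qf(x_0,\nabla^2v(x_0)+\nabla^2\psi)\,dy<\cQ_2f(x_0,\nabla^2v(x_0))+\eps'.
\]
Let $\psi_r(x):=r^2\psi((x-x_0)/r)$. As $r\to0$, we have $\nabla^2v(x_0+r\,\cdot)\to\nabla^2v(x_0)$ in $L^1(Q)$. Since $f$ is continuous and satisfies (H1), for all small $r$ we get $|\psi_r|+|\nabla\psi_r|\le\eps'$ and
\[
\int_{x_0+rQ}f(x,\nabla^2v+\nabla^2\psi_r)\,dx\le\int_{x_0+rQ}\big(\cQ_2f(x,\nabla^2v)+\eps'\big)\,dx .
\]
By Vitali's covering theorem, there are finitely many disjoint cubes of this kind in $\Om$ such that the integral of $f(x,\nabla^2v)$ over the rest of $\Om$ is at most $\eps'$. Let $w$ be the sum of the corresponding functions $\psi_r$.
\end{proof}

\begin{lem}\label{envelope}
Let $x_0\in\Om$ and $h:=\cQ_2f(x_0,\cdot)$.
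\begin{itemize}
\item[(i)] If $w\in W^{2,1}(\R^N;\R^d)$ has its support in a bounded Borel set $E$, then
\begin{equation}\label{qc}
|E|\,h(H)\le\int_Eh(H+\nabla^2w)\,dx\qquad\text{for all }H\in X.
\end{equation}
\item[(ii)] $h$ is convex in every direction $\xi=a\otimes b\otimes b$, where $a\in\R^d$, $b\in\R^N$.
\item[(iii)] $h$ is Lipschitz, with a constant $L$ depending only on $C$, $N$ and $d$.
\end{itemize}
Moreover, if $f$ satisfies (H3), then $\cQ_2f$ satisfies (H2).
\end{lem}

\begin{proof}
(i) Let $\psi\in W^{2,1}_0(Q;\R^d)$. Apply Lemma \ref{vitali} on $Q$ to the integrand $f(x_0,\cdot)$ and to $v(y)=\frac12H(y,y)+\psi(y)$. We obtain $\tilde w\in C_c^\infty(Q;\R^d)$ with
\[
h(H)\le\int_Qf(x_0,H+\nabla^2(\psi+\tilde w))\,dy\le\int_Qh(H+\nabla^2\psi)\,dy+\eps .
\]
Letting $\eps\to0$ and rescaling, we see that $h(H+\nabla^2w)-h(H)$ has nonnegative integral over a large cube containing $E$. This function vanishes outside $E$.

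(ii) Let $\xi\neq0$ and $\theta,s\in(0,1)$. Take a 1-periodic $p\in W^{2,\infty}(\R)$ with $p''=1-\theta$ on $(0,\theta)$ and $p''=-\theta$ on $(\theta,1)$, and take $\eta\in C_c^\infty(Q;[0,1])$ equal to $1$ on $sQ$. The Hessian of $w_k(y):=k^{-2}\eta(y)p(k\,b\cdot y)\,a$ is bounded by $|\xi|+O(1/k)$, and equals $p''(k\,b\cdot y)\xi$ on $sQ$. Insert $w_k$ in \eqref{qc} with $E=Q$, and let $k\to\infty$ and then $s\to1$. The result is
\[
h(H)\le\theta\,h(H+(1-\theta)\xi)+(1-\theta)\,h(H-\theta\xi).
\]

(iii) For $\xi$ as in (ii), convexity and (H1) give
\[
h(H+\xi)-h(H)\le\lim_{t\to\infty}\frac{h(H+t\xi)-h(H)}{t}\le C|\xi|.
\]
Real multiples of such tensors have the same form, and by polarization these tensors span $X$. Choose a basis among them and change one coordinate at a time.

Finally, write $\omega=\omega(|x-y|)$. By (H2) and (H3), $f(x,\cdot)\le(1+\omega/c)f(y,\cdot)+\omega$. This inequality passes to the envelopes, so $\cQ_2f(x,H)-\cQ_2f(y,H)\le(1+C/c)\,\omega\,(1+|H|)$.
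\end{proof}

If $h$ is $L$-Lipschitz, then $h^\infty$ is $L$-Lipschitz and positively 1-homogeneous, and the upper limit defining it may be taken along the integers. The next lemma is the key to the singular part.

\begin{lem}\label{iteration}
Let $h:X\to\R$ be $L$-Lipschitz, let $B$ be a ball, and let $R\in L^1(B;X)$ and $\ell\in\R$. If
\begin{equation}\label{onestep}
|B|\,h(H)\le\int_Bh(H-R(x))\,dx+\ell\qquad\text{for all }H\in X,
\end{equation}
then $h^\infty\big(\int_BR\,dx\big)\le\ell$.
\end{lem}

\begin{proof}
Let $P$ be normalized Lebesgue measure on $B$, and let $A:=\int R\,dP$. Applying \eqref{onestep} repeatedly to its own integrand gives, for every $m\in\mathbb N$,
\[
h(H)\le\int_{B^m}h\big(H-R(x_1)-\dots-R(x_m)\big)\,dP^m+\frac{m\ell}{|B|}.
\]
With $H=mA$ and $Y:=A-R$, it follows that
\[
\frac{h(mA)}{m}\le\frac{h(0)}{m}+\frac Lm\int_{B^m}\Big|\sum_{i=1}^mY(x_i)\Big|\,dP^m+\frac{\ell}{|B|}.
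\]
Since $Y$ has mean zero, the integral is $o(m)$ by the law of large numbers. Explicitly, choose a bounded $Y'$ of mean zero with $\int|Y-Y'|\,dP\le\eps$. The functions $Y'(x_i)$ are orthogonal in $L^2(P^m)$, so the integral is at most $\sqrt m\,\|Y'\|_\infty+m\eps$. Hence $h^\infty(A)\le\ell/|B|$, and we multiply by $|B|$.
\end{proof}

\section{Density Result}

We use the approximation of Meyers and Serrin \cite{MS64}, which takes place inside $\Om$. The estimate below is a one-sided form of Reshetnyak's continuity theorem, compare \cite{KR10}. For this particular sequence it can be checked directly.

\begin{thm}\label{density}
Let $g:\Om\times X\to[0,\infty)$ satisfy (H1) and (H2) and be $L$-Lipschitz in its second variable. For every $u\in BH(\Om;\R^d)$ there are $v_n\in W^{2,1}(\Om;\R^d)$ such that $v_n\to u$ in $W^{1,1}$, $\|\nabla^2v_n\|_{L^1}\le|D^2u|(\Om)+1/n$, and
\[
\limsup_{n\to\infty}\int_\Om g(x,\nabla^2v_n)\,dx\le\int_\Om g(x,\nabla^2u)\,dx+\int_\Om g^\infty(x,\nu)\,d\sigma .
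\]
\end{thm}

\begin{proof}
\underline{Step 1: Construction}. Let $\{\zeta_i\}_{i\ge1}\subset C_c^\infty(\Om;[0,1])$ be a locally finite partition of unity on $\Om$. Then
\[
D^2(\zeta_iu)=a_i\,\Ln+\zeta_i\nu\sigma,\qquad\text{where }a_i\in L^1,\quad\sum_ia_i=\nabla^2u .
\]
Given $n$, choose $0<\eps_i<\min\{\frac1n,\frac12\operatorname{dist}(\operatorname{supp}\zeta_i,\partial\Om)\}$ so that
\[
\|\phi_{\eps_i}*(\zeta_iu)-\zeta_iu\|_{W^{1,1}}+\|\phi_{\eps_i}*a_i-a_i\|_{L^1}\le2^{-i}/n .
\]
For a finite measure $\tau$ on $\Om$, define the locally finite sums
\[
S_n\tau:=\sum_i\phi_{\eps_i}*(\zeta_i\tau),\qquad v_n:=\sum_i\phi_{\eps_i}*(\zeta_iu).
\]
By the choice of the $\eps_i$,
\begin{equation}\label{approx}
\|v_n-u\|_{W^{1,1}}+\|\nabla^2v_n-\nabla^2u-S_n(\nu\sigma)\|_{L^1}\le1/n .
\end{equation}
The operator $S_n$ preserves positivity and total mass, and $\|S_n\tau\|_{L^1}\le|\tau|(\Om)$. This gives the bound on $\nabla^2v_n$. Since $S_n$ moves mass by at most $1/n$, for every bounded, uniformly continuous $\psi$ we also have
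\begin{equation}\label{commute}
\|S_n(\psi\tau)-\psi\,S_n\tau\|_{L^1}\le|\tau|(\Om)\sup_{|x-y|\le1/n}|\psi(x)-\psi(y)|\longrightarrow0 .
\end{equation}

\underline{Step 2: Energy estimate}. Fix $\eps>0$ and $T\ge1$. The function
\[
g_T(x,H):=\sup_{t\ge T}\frac{g(x,tH)}{t}
\]
satisfies the same hypotheses as $g$, and decreases to $g^\infty$ as $T\to\infty$. Choose a compact $K\subset\Om$ with $|K|=0$ and $\sigma(\Om\setminus K)\le\eps$. Choose also $\tilde\nu\in C_c(\Om;X)$ with $|\tilde\nu|\le1$ and $\int|\nu-\tilde\nu|\,d\sigma\le\eps$. The function $s_n:=S_n(\chi_K\sigma)\ge0$ vanishes outside $K_{1/n}$, and by \eqref{approx} and \eqref{commute},
\[
\limsup_{n\to\infty}\|\nabla^2v_n-\nabla^2u-s_n\tilde\nu\|_{L^1}\le2\eps .
\]
Use the Lipschitz bound to remove $s_n\tilde\nu$ where $s_n<T$, and to remove $\nabla^2u$ where $s_n\ge T$. Since $g\ge0$, in both cases
\[
g(x,\nabla^2u+s_n\tilde\nu)\le g(x,\nabla^2u)+s_n\,g_T(x,\tilde\nu)+L(T+|\nabla^2u|)\chi_{K_{1/n}} .
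\]
The integral of the last term tends to $0$, because $|K|=0$. By \eqref{commute} with $\psi=g_T(\cdot,\tilde\nu)$, the integral of the middle term tends to $\int_Kg_T(x,\tilde\nu)\,d\sigma$. Therefore
\[
\limsup_{n\to\infty}\int_\Om g(x,\nabla^2v_n)\,dx\le\int_\Om g(x,\nabla^2u)\,dx+\int_\Om g_T(x,\nu)\,d\sigma+3L\eps .
\]
Let $\eps\to0$ and $T\to\infty$.
\end{proof}

\section{Main Result}

\begin{thm}\label{main}
Let $\Om\subset\R^N$ be open and bounded, let $f\ge0$ be continuous and satisfy (H1) and (H2), and let $u\in BH(\Om;\R^d)$.
\begin{itemize}
\item[(i)] $\cF[u]\ge\cG[u]$.
\item[(ii)] If $f$ satisfies (H3) or is 2-quasiconvex, then $\cF[u]=\cG[u]$.
\item[(iii)] In all cases, with $f^\star$ as in \eqref{fstar},
\[
\cF[u]=\int_\Om\cQ_2f(x,\nabla^2u)\,dx+\int_\Om f^\star(x,\nu)\,d\sigma .
\]
In particular, $\cF[u]=\cG[u]$ if and only if $f^\star(x,\nu(x))=(\cQ_2f)^\infty(x,\nu(x))$ for $\sigma$-a.e.\ $x$.
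\end{itemize}
\end{thm}

We prove the upper bound in (ii), then deduce (iii) from (ii), and finally prove (i).

\begin{thm}\label{upper}
If $f$ satisfies (H3) or is 2-quasiconvex, then $\cF\le\cG$.
\end{thm}

\begin{proof}
In either case, Lemma \ref{envelope} shows that Theorem \ref{density} applies to $g=\cQ_2f$. Let $\{v_n\}$ be the sequence it provides for $u$. If $f=\cQ_2f$, this sequence proves the claim. Otherwise, let $w_n$ be given by Lemma \ref{vitali} for $v=v_n$ and $\eps=1/n$. Then $u_n:=v_n+w_n\to u$ in $W^{1,1}$ and $\limsup_nF[u_n]\le\cG[u]<\infty$. By (H3), $\{u_n\}$ is bounded in $W^{2,1}$.
\end{proof}

\begin{lem}\label{coercive}
Part (ii) of Theorem \ref{main} implies part (iii).
\end{lem}

\begin{proof}
The integrand $f_\eps:=f+\eps|\cdot|$ satisfies (H1)--(H3). Let $\cF_\eps\ge\cF$ be its relaxed functional. If $\{u_n\}$ is admissible for $\cF[u]$, then
\[
\cF_\eps[u]\le\liminf_{n\to\infty}F[u_n]+\eps\sup_n\|\nabla^2u_n\|_{L^1}.
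\]
Hence $\cF_\eps[u]\to\cF[u]$ as $\eps\to0$. Exchanging two infima shows that $\cQ_2f_\eps\searrow\cQ_2f$, and $(\cQ_2f_\eps)^\infty\searrow f^\star$ by definition. The formula follows from (ii) for $f_\eps$ and dominated convergence. The last assertion holds because $f^\star\ge(\cQ_2f)^\infty$.
\end{proof}

The lower bound rests on two inequalities of Jensen type on a fixed ball. The first is standard, as is the device of subtracting a mollification of the limit; compare \cite{ADPR,KR19}.

\begin{lem}\label{jensen}
Let $h:X\to[0,\infty)$ be $L$-Lipschitz and satisfy \eqref{qc}. Let $B$ be an open ball, and let $\{u_n\}$ be bounded in $W^{2,1}(B;\R^d)$ and converge in $L^1$ to $u\in BH(B;\R^d)$. Set $\ell:=\limsup_n\int_Bh(\nabla^2u_n)\,dx$. Then
\begin{align}
|B|\,h(H)&\le\ell+L\,|D^2u-H\Ln|(B)\qquad\text{for all }H\in X,\label{jac}\\
h^\infty\big(D^2_su(B)\big)&\le\ell.\label{jsing}
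\end{align}
\end{lem}

\begin{proof}
By Rellich's theorem, $u_n\to u$ in $W^{1,1}(B;\R^d)$. Passing to a subsequence, we may assume that $(1+|\nabla^2u_n|)\Ln\wlims\pi$ for a finite measure $\pi$ on $B$. Let $K\subset B$ be compact, and let $\delta>0$ be such that $K_\delta\subset B$. Take $\eta\in C_c^\infty(B;[0,1])$ supported in $K_\delta$ and equal to $1$ on $K_{\delta/2}$. For $0<\rho<\delta/2$, the closure of $K_\delta\setminus K_\rho$ is a compact subset of $K_\delta\setminus K$, so
\begin{equation}\label{layer}
\limsup_{n\to\infty}\int_{K_\delta\setminus K_\rho}(1+|\nabla^2u_n|)\,dx\le\pi(K_\delta\setminus K)=:e_\delta .
\end{equation}
Note that $e_\delta\to0$ as $\delta\to0$.

\underline{Step 1: Proof of \eqref{jac}}. Let $v_n:=\phi_{1/n}*u$, which is defined near $K_\delta$ for large $n$, and let $w_n:=\eta(u_n-v_n)$. Since $u_n-v_n\to0$ in $W^{1,1}$ near $K_\delta$,
\[
H+\nabla^2w_n=\nabla^2u_n+(1-\eta)(H-\nabla^2u_n)+\eta(H-\nabla^2v_n)+o(1)\quad\text{in }L^1(K_\delta).
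\]
The second term on the right is controlled by \eqref{layer}. The third has norm at most $|D^2u-H\Ln|(B)$, because $\nabla^2v_n-H=\phi_{1/n}*(D^2u-H\Ln)$. Thus \eqref{qc} with $E=K_\delta$ gives in the limit
\[
|K_\delta|\,h(H)\le\ell+L(1+|H|)e_\delta+L\,|D^2u-H\Ln|(B).
\]
Let $\delta\to0$, and then let $K$ increase to $B$.

\underline{Step 2: Proof of \eqref{jsing}}. Now suppose that $|K|=0$. Write
\[
\nabla^2(\eta u_n)=\eta\nabla^2u_n-R_n .
\]
The remainder $R_n$ vanishes on $K_\rho$. It involves only $u_n$, $\nabla u_n$ and derivatives of $\eta$, so it converges in $L^1(B;X)$ to some $R$. Since $\nabla^2(\eta u_n)$ has integral zero,
\[
\int_BR\,dx=\lim_{n\to\infty}\int_B\eta\nabla^2u_n\,dx=\int_B\eta\,dD^2u .
\]
For any $H\in X$, apply \eqref{qc} to $\eta u_n$, and then use the Lipschitz bound and $h\ge0$:
\begin{align*}
|B|\,h(H)&\le\int_{K_\rho}h(H+\nabla^2u_n)\,dx+\int_{B\setminus K_\rho}h(H-R_n+\eta\nabla^2u_n)\,dx\\
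&\le\int_Bh(\nabla^2u_n)\,dx+L|H||K_\rho|\\
&\qquad+\int_Bh(H-R_n)\,dx+L\int_{K_\delta\setminus K_\rho}|\nabla^2u_n|\,dx .
\end{align*}
Let $n\to\infty$ and then $\rho\to0$, keeping $\eta$ fixed. By \eqref{layer}, and since $|K_\rho|\to0$,
\[
|B|\,h(H)\le\int_Bh(H-R)\,dx+\ell+Le_\delta\qquad\text{for all }H\in X .
\]
Neither $R$ nor $\ell+Le_\delta$ depends on $H$, so Lemma \ref{iteration} yields
\[
h^\infty\Big(\int_B\eta\,dD^2u\Big)\le\ell+Le_\delta .
\]
As $\delta\to0$, the integral tends to $D^2u(K)=D^2_su(K)$, whence $h^\infty(D^2_su(K))\le\ell$. By inner regularity, there are compact Lebesgue null sets $K\subset B$ with $\sigma(B\setminus K)$ arbitrarily small. This proves \eqref{jsing}.
\end{proof}

It remains to differentiate the limiting energy measure, as in \cite{FM93}. We use Besicovitch's theorem \cite[Theorem 2.22]{AFP00}: if $\tau\ge0$ and $\lambda$ are Radon measures, with $\lambda$ possibly vector-valued, then for $\tau$-a.e.\ $x$ the ratio $\lambda(B(x,r))/\tau(B(x,r))$ has a finite limit $\frac{d\lambda}{d\tau}(x)$ as $r\to0$. This limit is the density of the part of $\lambda$ that is absolutely continuous with respect to $\tau$.

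\begin{thm}\label{lower}
Under (H1) and (H2), $\cF\ge\cG$.
\end{thm}

\begin{proof}
Let $\{u_n\}$ be admissible for $\cF[u]$. Pass to a subsequence along which $F[u_n]$ tends to its lower limit and
\[
f(\cdot,\nabla^2u_n)\Ln\wlims\mu,\qquad(1+|\nabla^2u_n|)\Ln\wlims\pi\qquad\text{in }\Om .
\]
Fix $x_0\in\Om$ and let $h:=\cQ_2f(x_0,\cdot)$. Consider the balls $B=B(x_0,r)\subset\subset\Om$ with $(\mu+\pi)(\partial B)=0$; this last condition excludes only countably many radii. By (H2), for $x\in B$,
\[
h(H)\le f(x_0,H)\le f(x,H)+\omega(r)(1+|H|).
\]
By Lemma \ref{envelope}, Lemma \ref{jensen} applies to $h$, and the last inequality shows that
\[
\ell\le\mu(B)+\omega(r)\pi(B).
\]

Take $H=\nabla^2u(x_0)$ in \eqref{jac}, divide by $|B|$ and let $r\to0$. For $\Ln$-a.e.\ $x_0$ we have $|D^2u-H\Ln|(B)=o(|B|)$ and $\pi(B)=O(|B|)$, and so
\[
\cQ_2f(x_0,\nabla^2u(x_0))\le\frac{d\mu}{d\Ln}(x_0).
\]
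Next divide \eqref{jsing} by $\sigma(B)$ and let $r\to0$. For $\sigma$-a.e.\ $x_0$ we have $D^2_su(B)/\sigma(B)\to\nu(x_0)$ and $\pi(B)=O(\sigma(B))$. Since $h^\infty$ is continuous and positively 1-homogeneous,
\[
(\cQ_2f)^\infty(x_0,\nu(x_0))\le\frac{d\mu}{d\sigma}(x_0).
\]
The measures $\Ln$ and $\sigma$ are mutually singular and $\mu\ge0$. Integrating the two inequalities therefore gives $\cG[u]\le\mu(\Om)\le\lim_nF[u_n]$.
\end{proof}

Theorems \ref{upper} and \ref{lower} and Lemma \ref{coercive} prove Theorem \ref{main}. We finish by showing that $f^\star$ cannot in general be replaced by $(\cQ_2f)^\infty$.

\begin{ex}\label{counter}
Let $N=2$, $d=1$, $\Om=(-1,1)^2$, and
\[
f(H):=\big(|H_{11}|-|H_{22}|^{1/2}\big)^+,\qquad u(x):=|x_1| .
\]
Then (H1) and (H2) hold. By Lemma \ref{envelope}(ii), the function $t\mapsto\cQ_2f(H+t\,e_2\otimes e_2)$ is convex. It is nonnegative and vanishes for large $|t|$. Hence $\cQ_2f\equiv0$ and $\cG\equiv0$.

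Let $u_n\to u$ in $L^1$ with $\|\nabla^2u_n\|_{L^1}\le M$. The strip $S:=\{x\in\Om:|x_1|<\delta\}$ has area $4\delta$, so by the Cauchy--Schwarz inequality
\[
F[u_n]\ge\int_S|\partial_{11}u_n|\,dx-\int_S|\partial_{22}u_n|^{1/2}\,dx\ge\int_S|\partial_{11}u_n|\,dx-\sqrt{4\delta M}.
\]
The measure $\partial_{11}u$ has mass $4$ in the open set $S$. By lower semicontinuity of the total variation, $\liminf_nF[u_n]\ge4-\sqrt{4\delta M}$. Letting $\delta\to0$ gives
\[
\cF[u]\ge4>0=\cG[u].
\]
The step of \cite{H18} that fails is the inequality $\cF[u]\le\liminf_n\cF[u_n]$ in the proof of Theorem 4.2 there. Without coercivity, a diagonal sequence of recovery sequences need not be bounded in $W^{2,1}$. Indeed, in this example $\cF$ vanishes on $W^{2,1}$, by Theorem \ref{main}(iii).
\end{ex}

\begin{rem}
One may instead consider the largest functional $\overline\cF$ on $BH$ that lies below $F$ on $W^{2,1}$ and is lower semicontinuous along $BH$-bounded, $L^1$-convergent sequences. If $\cQ_2f$ satisfies (H2), for instance if $f$ does not depend on $x$, then $\overline\cF=\cG$ without coercivity.

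To see this, note that $\overline\cF\le\cF=\cG$ on $W^{2,1}$, so $\overline\cF\le\cG$ on $BH$ by Theorem \ref{density}. Conversely, that theorem lets us replace a $BH$-bounded sequence by a $W^{2,1}$-bounded one with the same limit, without increasing the lower limit of $\cG$. Theorem \ref{lower}, applied to the integrand $\cQ_2f$, then shows that $\cG$ is lower semicontinuous.

Under (H1) and (H2) alone this version fails too. In the setting of Example \ref{counter}, take $f(x,H):=(|H_{11}|-|x_1||H_{22}|)^+$. Then $\cQ_2f(x,H)$ equals $0$ if $x_1\ne0$ and $|H_{11}|$ if $x_1=0$. Thus $\cG$ vanishes on $W^{2,1}$ while $\cG[u]=4$, so $\cG$ is not lower semicontinuous.
\end{rem}

\end{document}
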